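\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The shapes of $\delta$-vectors of reflexive polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musta\c{t}\v{a} and Payne disproved Hibi's conjecture that the
$\delta$-vector of a reflexive polytope is unimodal. We show that in high
dimension every symmetric shape occurs. Each finite palindromic sequence of
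nonnegative numbers, extended by zeros, is a uniform limit of scalar
multiples of $\delta$-vectors of reflexive simplices, and these can be chosen
to define terminal weighted projective spaces. Each even probability density
is an $L^1$ scaling limit of $\delta$-vectors of reflexive simplices, at every
scale strictly between $1$ and the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Consider a polytope $P$ of dimension $d$ with vertices in a lattice $N$ of
rank $d$. Its $\delta$-vector, also called its $h^*$-vector, is the sequence
of coefficients of the polynomial
\[
  \delta_P(t)=\delta_0+\delta_1t+\cdots+\delta_dt^d
  =(1-t)^{d+1}\sum_{m\geq 0}\#(mP\cap N)\,t^m .
\]
The $\delta_i$ are nonnegative integers, and their sum is the normalized
volume of $P$. Suppose that $P$ is reflexive, that is, cut out by
inequalities $u\geq -1$ with $u$ in the dual lattice. Then
$\delta_i=\delta_{d-i}$, and $\delta_i$ is the $2i$-th stringy Betti number of
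the Gorenstein toric Fano variety given by the fan over the faces of $P$
\cite{BD,MP}. Hibi conjectured that this sequence is unimodal \cite{Hibi}.
Musta\c{t}\v{a} and Payne \cite{MP} found counterexamples in each even
dimension $d\geq 6$, with $\delta$-vector
\[
   (1,d,d+2,d,d+2,\ldots,d,d+2,d,1).
\]

Payne \cite{Payne} then gave counterexamples that are simplices in every
dimension $d\geq 6$. He also constructed reflexive polytopes whose
$\delta$-vectors have any number of valleys of any depth. Depth there means a
difference of coefficients, and in his construction the peaks are at most
twice as high as the valleys between them. Braun, Davis, Hanely, Lane and
Solus \cite{BDHLS} produced large families of nonunimodal examples with all
$\delta_i\in\{1,2\}$. In the other direction, Stapledon \cite{Stapledon}
proved many linear inequalities among the $\delta_i$. Unimodality does hold for
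reflexive polytopes with the integer decomposition property \cite{APPS,APP},
although that property alone does not imply it \cite{Ferroni}.

These results leave open whether some approximate form of Hibi's conjecture
is true for all reflexive polytopes. We show that no such statement holds,
because the shape of the $\delta$-vector can be prescribed. Call a reflexive
simplex a \emph{weighted projective simplex} if its vertices generate $N$, so
that its toric variety is a Gorenstein weighted projective space. It is
\emph{terminal} if its only lattice points are the origin and the vertices.

\begin{theorem}\label{thm1}
Let $p_0,\ldots,p_r$ be nonnegative real numbers with $p_h=p_{r-h}$, put
$p_h=0$ for all other integers $h$, and let $\varepsilon>0$. For every
sufficiently large $d\equiv r \pmod 2$, there are a terminal weighted
projective simplex of dimension $d$ and a number $\lambda>0$ such that
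\[
   \left|\frac{\delta_i}{\lambda}-p_{\,i-(d-r)/2}\right|<\varepsilon
   \qquad\text{for all } 0\leq i\leq d.
\]
\end{theorem}

\noindent The hypotheses on $p$ and on the parity of $d$ only reflect the
nonnegativity and symmetry of $\delta$-vectors. Note that the estimate covers
every coefficient, including those outside the prescribed window.

\begin{example}\label{two spikes}
Take $p=(1,0,1)$. In every large even dimension $d$ we get a Gorenstein
weighted projective space with terminal singularities whose stringy Betti
numbers in degrees $d-2$ and $d+2$ are more than a million times larger than
each of the others, including the one in the middle degree $d$.
\end{example}

In Theorem~\ref{thm1} the small coefficients are very numerous, and together
they carry most of the volume. One may instead ask how the volume is
distributed. Let $X_P$ be the random variable that takes the value $i-d/2$
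with probability $\delta_i/\delta_P(1)$. Such distributions were recently
studied in \cite{BHMMV}, where asymptotic normality is proved for several
families with real-rooted $\delta_P(t)$. For $s>0$, let $H_{P,s}$ be the
histogram of $X_P/s$:
\[
   H_{P,s}(x)=\frac{s\,\delta_i}{\delta_P(1)}
   \qquad\text{if }\ i-\tfrac12\leq sx+\tfrac d2<i+\tfrac12,
\]
where $\delta_i=0$ for $i<0$ and for $i>d$.

\begin{theorem}\label{thm2}
Let $f$ be any even probability density on $\RR$.
\begin{enumerate}
\item[(a)] For every sequence $(s_d)$ with $s_d\to\infty$ and $s_d/d\to 0$,
there are reflexive simplices $P_d$ of dimension $d$ such that
$H_{P_d,s_d}\to f$ in $L^1(\RR)$.
\item[(b)] There are weighted projective simplices $P_d$ of dimension $d$ and
numbers $s_d\to\infty$ such that $H_{P_d,s_d}\to f$ in $L^1(\RR)$.
\end{enumerate}
\end{theorem}

\noindent The range of scales in (a) is the largest possible. A limit along a
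subsequence with $s_d$ bounded is a step function, and a limit along a
subsequence with $d/s_d$ bounded has compact support. One consequence of the
theorem is that every unimodal sequence lying below a $\delta$-vector may
account for an arbitrarily small fraction of the volume
(Example~\ref{minorant}).

It is natural to hope for a common strengthening of the two theorems, with
convergence in $\ell^1$ and no rescaling of the index. For weighted projective
simplices this is false.

\begin{proposition}\label{obstruction}
Every weighted projective simplex $P$ satisfies
\[
   \sum_{i=0}^{d-1}\min(\delta_i,\delta_{i+1})\geq\frac{\delta_P(1)}4 .
\]
\end{proposition}

\noindent Thus the coefficients with index of either parity carry at least one
eighth of the volume, and the errors in Example~\ref{two spikes} cannot have a
small sum. We do not know whether the common strengthening holds when all
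reflexive polytopes are allowed, and we have not tried to minimize the
dimension in Theorem~\ref{thm1}.

We now describe the proofs. For a weighted projective simplex, $\delta_i$
counts the visits to $i$ of a walk $j\mapsto j-\sum\lfloor j/k_\nu\rfloor$,
where $\sum 1/k_\nu=1$. By taking some of the $k_\nu$ to be consecutive
integers, we can make the walk pause for prescribed times at consecutive
levels. The Chinese Remainder Theorem then forces equally long pauses
elsewhere. To prove Theorem~\ref{thm1}, we split other unit fractions in two.
This replaces the walk by many perturbed copies, which almost all agree at the
prescribed pauses but are scattered over many levels at the unwanted ones. For
Theorem~\ref{thm2} we repeat a fixed set of weights many times, so that the
walk approaches a combination of sawtooth functions with nonnegative
coefficients. Combinations with real coefficients are dense among odd
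functions, and the work lies in removing the negative signs without changing
the distribution of values.

\section{$\delta$-vectors of reflexive simplices}

We begin by recalling the description of lattice simplices by finite abelian
groups; see \cite{BH}, and see \cite{Conrads,BDS} for weighted projective
spaces. Write $\TT=\RR/\ZZ$, and let $\{x\}\in[0,1)$ be the fractional part of
$x$. Let $k_0,\ldots,k_d\geq 2$ be integers with $\sum 1/k_\nu=1$, and put
$\beta=(1/k_0,\ldots,1/k_d)$. Call a subgroup $\Lambda\subset\TT^{d+1}$
\emph{admissible} if it contains $\beta$ and every $y\in\Lambda$ satisfies
$\sum y_\nu=0$ and $k_\nu y_\nu=0$ for all $\nu$. Put
$\age(y)=\sum\{y_\nu\}$.

Given such a group, let $\widetilde N\subset\RR^{d+1}$ be its preimage, and
let $N$ be the sublattice where the coordinates sum to zero. The simplex $P$
with vertices $e_\nu-\beta$ is cut out in $N_\RR$ by the inequalities
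$k_\nu y_\nu\geq-1$, so it is reflexive. Each point of
$\widetilde N\cap\RR_{\geq0}^{d+1}$ is uniquely the sum of a point of
$\widetilde N\cap[0,1)^{d+1}$ and a point of $\ZZ_{\geq 0}^{d+1}$. Hence
\begin{equation}\label{ages}
   \delta_P(t)=\sum_{y\in\Lambda}t^{\age(y)}.
\end{equation}
Every reflexive simplex arises in this way, with $\beta$ the vector of
barycentric coordinates of the origin.

The vertices of $P$ generate $N$ exactly when $\beta$ generates $\Lambda$. In
this case we call the $k_\nu$ the \emph{denominators} of $P$. With
$L=\lcm(k_0,\ldots,k_d)$, the toric variety is $\PP(L/k_0,\ldots,L/k_d)$, and
(\ref{ages}) reads
\begin{equation}\label{walk}
   \delta_P(t)=\sum_{j=0}^{L-1}t^{w(j)},\qquad
   w(j)=\sum_\nu\Big\{\frac j{k_\nu}\Big\}
   =j-\sum_\nu\Big\lfloor\frac j{k_\nu}\Big\rfloor .
\end{equation}
From the two expressions for $w$ we get
\begin{equation}\label{steps}
   w(L-1-j)=d-w(j),\qquad w(j)-w(j-1)=1-\#\{\nu: k_\nu\mid j\}.
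\end{equation}

\begin{proof}[Proof of Proposition \ref{obstruction}]
The inequality of Heilbronn and Rohrbach \cite{Heilbronn,Rohrbach} says that,
for any positive integers $k_0,\ldots,k_d$, the integers divisible by none of
them have density at least $\prod(1-1/k_\nu)$. Since $1-x\geq 4^{-x}$ on
$[0,\frac12]$, this product is at least $1/4$ in our case. By (\ref{steps}),
at least $L/4$ residues $j$ modulo $L$ satisfy $w(j)=w(j-1)+1$. Among them,
at most $\min(\delta_i,\delta_{i+1})$ have $w(j-1)=i$.
\end{proof}

The next two lemmas will be used for Theorem~\ref{thm2}. The first is the
affine free sum of Braun and Davis \cite{BrD}, written in terms of groups.

\begin{lemma}\label{product}
If $P$ and $P'$ are reflexive simplices of dimensions $d$ and $d'$, there is a
reflexive simplex $P''$ of dimension $d+d'$ with
$\delta_{P''}(t)=\delta_P(t)\delta_{P'}(t)$. If $P$ is weighted projective and
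$P'$ is the simplex of $\PP^{d'}$, then $P''$ is weighted projective.
\end{lemma}

\begin{proof}
Let $\Lambda''$ consist of the points $(y+\tau\beta,y'_1,\ldots,y'_{d'})$,
where $y\in\Lambda$, $y'\in\Lambda'$, and $\tau\in\RR$ represents $y'_0$. This
group is admissible for the integers
$k_0k'_0,\ldots,k_dk'_0,k'_1,\ldots,k'_{d'}$. Each of its elements has a unique
such expression with $0\leq\tau<1$. For that expression
$\{y_\nu+\tau/k_\nu\}=\{y_\nu\}+\tau/k_\nu$, so the age is
$\age(y)+\age(y')$. In the last case of the lemma all $k'_\nu$ equal $d'+1$,
so $\Lambda''$ and $\beta''$ both have order $(d'+1)L$.
\end{proof}

\begin{lemma}\label{padding}
There are reflexive simplices $Z_e$ of dimension $e$, for $e\geq1$, such that
the random variables $X_{Z_e}$ form a tight family.
\end{lemma}

\begin{proof}
For an odd prime $\ell$, the points $((ax+b)/\ell)_{x\in\ZZ/\ell}$ with
$a,b\in\ZZ/\ell$ form an admissible group with all $k_\nu=\ell$. The
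corresponding simplex $P$ has dimension $\ell-1$, and every element with
$a\neq0$ has age $(\ell-1)/2$. So $X_P=0$ with probability at least
$1-1/\ell$. As $|X_P|<\ell/2$, we get $\Pr(|X_P|>\tau)\leq 1/(2\tau)$ for all
$\tau>0$. For $\ell=2$, the segment $[-1,1]$ satisfies the same bound.

By Vinogradov's theorem \cite{Vinogradov}, every large odd integer is a sum of
three primes. Hence every large $e$ is a sum of at most four numbers $\ell-1$
with $\ell$ prime. Lemma~\ref{product} gives $Z_e$ for which $X_{Z_e}$ is a sum
of at most four of the variables above. The remaining finitely many $Z_e$ may
be chosen arbitrarily.
\end{proof}

\section{$\delta$-vectors with prescribed shape}

We will deduce Theorem~\ref{thm1} from the following more precise statement.

\begin{proposition}\label{precise}
Let $n_0,\ldots,n_r\geq4$ be integers with $n_h=n_{r-h}$, and put $n_h=0$ for
all other $h$. For every sufficiently large $d\equiv r\pmod 2$, there are a
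terminal weighted projective simplex of dimension $d$ and a positive integer
$B$ such that
\[
   \big|\delta_i/B-2n_{i-(d-r)/2}\big|\leq 73\qquad\text{for all } i.
\]
\end{proposition}

Throughout the construction the $n_h$ are fixed and $d$ is large. The symbols
$O$ and $o$ refer to $d\to\infty$, and they depend only on the $n_h$. Put
\[
   A=n_0+\cdots+n_r,\quad R=A^2,\quad g=\lfloor(\log d)^{2/3}\rfloor,\quad
   G=g!,\quad J=\lfloor G^{2/3}\rfloor .
\]
Divide the integers of $[J,J+A)$ into consecutive intervals $I_0,\ldots,I_r$
with $|I_h|=n_h$. Let $\cK$ be what remains of these integers after the least
element of each $I_h$ is removed, and let $\Pi$ be the product of the elements
of $\cK$. Since $\cK$ contains three consecutive integers, $3$ divides $\Pi$.

Choose the integer $E$ so that $M=2^EG\Pi$ lies in $(3d/4,3d/2]$. We have
$\log(G\Pi)=O(g\log g)=o(\log d)$, and therefore $2^E\geq\Pi$ and $12G$ divides
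$M$. Let
\[
   \cS=\{2^eG: 0\leq e\leq E\}\cup\{2^eG\Pi:0\leq e\leq E\},\qquad T=R\,|\cS|.
\]
The elements of $\cS$ are multiples of $G$ that divide $M$. Moreover
$\sum_{s\in\cS}1/s\leq4/G$ and $T=O(\log d)=O(g^{3/2})$. Because $2^E\geq\Pi$,
\begin{equation}\label{dense}
   \text{for every $y\in[G,M]$ there is an $s\in\cS$ with $y\leq s\leq 2y$.}
\end{equation}

By the Prime Number Theorem, the number of primes in $(g^2/8,g^2/4]$ has order
$g^2/\log g$. Such a prime divides $M$ only if it divides $\Pi$, which has
$O(g\log g)$ prime factors. We may therefore choose $T+1$ distinct primes in
this interval that do not divide $M$. Let $B$ be their product. Assign $R$ of
them to each $s\in\cS$, with no prime used twice, and call the last one
$\ell_0$.

For each chosen prime $\ell$, write $\ell=a+b$ with
$a=\lfloor\sqrt\ell\rfloor^2$. Since $1\leq b\leq2\lfloor\sqrt\ell\rfloor\leq g$,
both $a$ and $b$ divide $G$. If $G\mid s\mid M$, then the \emph{pair}
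$(s,\ell)$ will mean the two integers $s\ell/a$ and $s\ell/b$. Their
reciprocals sum to $1/s$, as in the classical splitting of an Egyptian
fraction.

Finally, put
\begin{gather*}
   \gamma=1-\sum_{k\in\cK}\frac1k-2R\sum_{s\in\cS}\frac1s,\qquad
   S=2J+r+1-|\cK|,\\
   D=\gamma M-S,\qquad \mu=\frac{d-r}2-J-2T.
\end{gather*}
Then $\gamma=1-o(1)$, and $D$ and $\mu$ are integers with $D\sim M$ and
$\mu\sim d/2$. Hence $u=\lfloor D/\mu\rfloor$ is $1$, $2$ or $3$. The
nonnegative integers $m'=D-u\mu$ and $m=\mu-m'$ satisfy
\begin{equation}\label{budget}
   m+m'=\mu,\qquad S+um+(u+1)m'=\gamma M.
\end{equation}
We take the following list of denominators:
\begin{enumerate}
\item[(i)] each element of $\cK$, once;
\item[(ii)] two copies of the pair $(s,\ell)$, for each $s\in\cS$ and each
prime $\ell$ assigned to $s$;
\item[(iii)] $S$ copies of $M$;
\item[(iv)] $m$ copies of the pair $(M/u,\ell_0)$ and $m'$ copies of the pair
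$(M/(u+1),\ell_0)$.
\end{enumerate}
By (\ref{budget}) the reciprocals sum to $1$, and the number of entries is
$|\cK|+4T+S+2\mu=d+1$. The least common multiple is $L=MB$. Let $P$ be the
weighted projective simplex with these denominators.

We study (\ref{walk}) in probabilistic language. Let $z$ be uniformly
distributed in $\{0,\ldots,B-1\}$, so that its residues modulo the chosen
primes are independent and uniform. For $0\leq x<M$, put $j=x+Mz$ and
$W(x)=w(j)$. By the symmetry in (\ref{steps}),
\begin{equation}\label{halves}
   \delta_i/B=V_i+V_{d-i},\qquad\text{where }\
   V_i=\sum_{0\leq x<M/2}\Pr(W(x)=i).
\end{equation}

The \emph{carry} of a pair $(s,\ell)$ is
\[
   c_{s,\ell}(x)=\Big\{\frac{aj}{s\ell}\Big\}+\Big\{\frac{bj}{s\ell}\Big\}
   -\Big\{\frac xs\Big\}.
\]
It equals $0$ if $\{aj/(s\ell)\}\leq\{x/s\}$, and it equals $1$ otherwise. In
the expression
\begin{equation}\label{phase}
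   \frac{aj}{s\ell}=\frac{ax}{s\ell}+\frac{aM}s\cdot\frac z\ell,
\end{equation}
the integer $aM/s$ is prime to $\ell$. So for fixed $x$ the carry depends only
on $z$ modulo $\ell$, and $aj/(s\ell)$ is uniformly distributed on a coset of
$\frac1\ell\ZZ/\ZZ$ in $\TT$. It follows that
\begin{equation}\label{carry}
   \big|\Pr(c_{s,\ell}(x)=0)-\{x/s\}\big|\leq 1/\ell\leq 8/g^2 .
\end{equation}
Write $c$ and $c'$ for the carries of the two pairs in (iv). Then
\begin{equation}\label{decomposition}
   W(x)=w_0(x)+2\sum c_{s,\ell}(x)+mc(x)+m'c'(x),
\end{equation}
where the sum is over the $T$ pairs in (ii), and
\[
   w_0(x)=\sum_{k\in\cK}\Big\{\frac xk\Big\}
   +2R\sum_{s\in\cS}\Big\{\frac xs\Big\}+\frac{Sx}M
   +m\Big\{\frac{ux}M\Big\}+m'\Big\{\frac{(u+1)x}M\Big\}.
\]
Note that $w_0$ is the function in (\ref{walk}) for the list obtained by
replacing each pair $(s,\ell)$ with the single denominator $s$. In particular,
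it takes integer values.

The next lemma locates the prescribed pauses of the walk, and the one after it
shows that everything else contributes a bounded amount at each level.

\begin{lemma}\label{window}
If $x\in I_h$, then $W(x)=(d-r)/2+h$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We have $x<2J<G$, so $w_0(x)=x-\#\{k\in\cK:k\leq x\}=J+h$. By (\ref{carry}),
the probability that some carry vanishes is at most
$(T+2)(2J/G+8/g^2)=o(1)$. If no carry vanishes, then (\ref{decomposition})
gives $W(x)=J+h+2T+\mu=(d-r)/2+h$.
\end{proof}

\begin{lemma}\label{background}
Uniformly in $i$, we have $V_i\leq n_{i-(d-r)/2}+36+o(1)$.
\end{lemma}

\begin{proof}
Fix $i$. By (\ref{budget}) and (\ref{decomposition}), the quantity
\[
   W(x)-\gamma x-m\Big(c(x)-\Big\lfloor\frac{ux}M\Big\rfloor\Big)
   -m'\Big(c'(x)-\Big\lfloor\frac{(u+1)x}M\Big\rfloor\Big)
\]
always lies in $[0,A+4T]$. For $0\leq x<M/2$, the coefficients of $m$ and $m'$
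belong to $\{-1,0,1\}$. Hence all $x\in[0,M/2)$ with $\Pr(W(x)=i)>0$ lie in a
union of at most nine disjoint intervals of integers $Y\subset[0,M/2)$. These
intervals do not depend on $z$, and each has $O(T)$ elements. Fix one of them.

Call $x\in Y$ \emph{exceptional} if $x+Mz$ is divisible by a denominator of
type (ii) or (iv). The denominator $s\ell/a$ can divide $x+Mz$ only if $s/a$
divides $x$ and $\ell$ divides $x+Mz$. Since $s/a\geq G/g^2>|Y|$, the first
condition holds for at most one $x\in Y$, and the second then has probability
$1/\ell$. The same applies to $s\ell/b$. So the expected number of exceptional
points in $Y$ is at most $8(2T+4)/g^2=o(1)$.

Let $e(x)$ be the number of elements of $\cK$ that divide $x$. As $|Y|<J$,
\begin{equation}\label{few}
   \sum_{x\in Y}e(x)\leq A.
\end{equation}
If $x\in Y$ is positive and not exceptional, then $W(x)-W(x-1)=1-e(x)$ by
(\ref{steps}). Suppose that $x_1<x_2$ are successive points of $Y$ at which $W$
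equals $i$, and let $x$ be the least integer in $(x_1,x_2]$ with $W(x)\leq i$.
Then $W(x-1)\geq i$, so either $x$ is exceptional or $i-e(x)<W(x)\leq i$.
Taking expectations, we obtain
\begin{equation}\label{returns}
   \sum_{x\in Y}\Pr(W(x)=i)\leq 1+o(1)+\sum_{x\in Y,\ x>0}\pi(x),
\end{equation}
where $\pi(x)=\Pr\big(i-e(x)<W(x)\leq i\big)$. Only points with $e(x)\geq1$
contribute to the last sum. We divide them into three ranges.

If $0<x<2J$, then $x\in\cK$ and $e(x)=1$. By Lemma~\ref{window}, these points
contribute at most $n_{i-(d-r)/2}+o(1)$ for all the intervals $Y$ together.

If $2J\leq x<G$, then $x=qk$ with $k\in\cK$ and $2\leq q\leq G/J$. Products
$qk$ and $q'k'$ of this form, with $(q,k)\neq(q',k')$, differ by at least $2$.
This is clear if $q=q'$. If $q<q'$, the difference is at least $J-qA$, and
$qA\leq AG/J=o(J)$. Thus $e\leq1$ on $[2J,G)$, and no two consecutive integers
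there have $e=1$. When $Y$ has no exceptional point, it follows that $W$ is
strictly increasing along the points of $Y\cap[2J,G)$ with $e=1$, so it equals
$i$ at no more than one of them. The probability that $Y$ has an exceptional
point is $o(1)$. In view of (\ref{few}), this range contributes at most
$1+o(1)$ for each $Y$.

If $G\leq x<M/2$, use (\ref{dense}) to choose $s\in\cS$ with $2x\leq s\leq4x$.
The carries $c_{s,\ell}(x)$ for the $R$ primes assigned to $s$ are independent
of each other and of all the other terms of (\ref{decomposition}). By
(\ref{carry}), each vanishes with probability between $1/5$ and $4/5$. Its
characteristic function therefore has modulus at most
\[
   \Big(1-\frac{16}{25}\sin^2\frac\theta2\Big)^{1/2}
   \leq\exp\Big(-\frac{8\theta^2}{25\pi^2}\Big)\qquad(|\theta|\leq\pi).
\]
By Fourier inversion, the sum of these $R$ carries takes any given value with
probability at most $2/\sqrt R=2/A$, and hence so does $W(x)$. Thus
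$\pi(x)\leq 2e(x)/A$. By (\ref{few}), this range contributes at most $2$ for
each $Y$.

The lemma follows by adding (\ref{returns}) over the at most nine intervals.
\end{proof}

\begin{proof}[Proof of Proposition \ref{precise}]
Lemma~\ref{window} gives $V_i\geq n_{i-(d-r)/2}-o(1)$. Together with
Lemma~\ref{background}, formula (\ref{halves}) and the symmetry of the $n_h$,
this proves the estimate.

Since $P$ has $\delta_1+d+1$ lattice points, it is terminal provided that
$w(j)\geq2$ for $2\leq j<L$. Write $j=x+Mz$ as before. If $2\leq x<M/4$, then
$W(x)\geq w_0(x)\geq\gamma x>1$. If $x\geq M/4$, then $W(x)\geq S/4\geq2$.
Finally, suppose that $x\in\{0,1\}$ and $z\neq0$. Some chosen prime $\ell$ does
not divide $z$. For every pair $(s,\ell)$ with this prime, (\ref{phase}) shows
that $\{aj/(s\ell)\}\geq1/\ell>\{x/s\}$, so the carry is $1$. Our list contains
at least two such pairs, counted with multiplicity, and hence $W(x)\geq2$.
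\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $C>42/\varepsilon$ and apply Proposition~\ref{precise} with
$n_h=\lceil Cp_h\rceil+4$ for $0\leq h\leq r$. Then
$|\delta_i/B-2Cp_{\,i-(d-r)/2}|\leq83$ for all $i$, and we may take
$\lambda=2CB$.
\end{proof}

\section{Scaling limits via sawtooth functions}

Put $\saw{\theta}=\{\theta\}-\frac12$. In $L^2(\TT)$ we have
\begin{equation}\label{fourier}
   \saw{\theta}=-\sum_{m\geq1}\frac{\sin 2\pi m\theta}{\pi m}.
\end{equation}
We regard functions on a torus as random variables for the Haar probability
measure, and $\|\cdot\|$ denotes the $L^2$ norm. The analytic input for
Theorem~\ref{thm2} is the following.

\begin{proposition}\label{positive}
Every symmetric probability measure on $\RR$ is a weak limit of the laws of
finite sums $F(\theta)=\sum_{n\geq1}c_n\saw{n\theta}$ with all $c_n\geq0$.
\end{proposition}

We need two lemmas. The first provides a sign that is almost unchanged under
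multiplication by small integers, by the standard device of averaging over a
multiplicative F\o lner set.

\begin{lemma}\label{sign}
For every $\eta>0$ there are an integer $r$ and an even measurable function
$\sigma\colon\TT^r\to\{\pm1\}$ such that, with
$\sigma_m(\alpha)=\sigma(m\alpha)$,
\[
   \sum_{m\geq1}\frac{\|\sigma_m-\sigma\|^2}{m^2}\leq\eta^2
   \qquad\text{and}\qquad
   |\widehat\sigma(x)|\leq\eta\ \text{ for all }x\in\ZZ^r.
\]
\end{lemma}

\begin{proof}
Fix $m_0\geq2$, and let $\Phi$ be the set of positive divisors of $(m_0!)^k$.
For $m\leq m_0$, the ratio $\kappa_m=|\Phi\cap m\Phi|/|\Phi|$ tends to $1$ as
$k\to\infty$. Put
\[
   \xi(\alpha)=\Big(\frac2{r|\Phi|}\Big)^{1/2}
   \sum_{i=1}^r\sum_{n\in\Phi}\cos2\pi n\alpha_i ,
\]
and let $\sigma$ be $1$ where $\xi\geq0$ and $-1$ elsewhere. As $r\to\infty$,
the Central Limit Theorem shows that $(\xi(\alpha),\xi(m\alpha))$ converges in
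law to a centered Gaussian vector with unit variances and correlation
$\kappa_m$. Taking first $k$ and then $r$ large, we can therefore make
$|\widehat\sigma(0)|$ and all $\|\sigma_m-\sigma\|$ with $m\leq m_0$ as small
as we please. The terms of the series with $m>m_0$ add up to at most $4/m_0$,
so the first inequality can be achieved.

The Fourier coefficients of $\sigma$ are real, and
$\widehat{\sigma_2}(2y)=\widehat\sigma(y)$. For $x\neq0$, the Cauchy--Schwarz
inequality and Parseval's identity give
\[
   \widehat\sigma(x)^2=\sum_{j\geq0}
   \big(\widehat\sigma(2^jx)^2-\widehat\sigma(2^{j+1}x)^2\big)
   \leq2\,\|\sigma_2-\sigma\|.
\]
So the second inequality can be achieved at the same time.
\end{proof}

For a real even trigonometric polynomial $\psi$ on $\TT^r$, define a function
on $\TT\times\TT^r$ by
\[
   F_\psi(\theta,\alpha)=\sum_{x\in\ZZ^r}\widehat\psi(x)\,
   \saw{\theta+x\cdot\alpha}.
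\]
By (\ref{fourier}), for each $\alpha$ its Fourier series in $\theta$ is
\begin{equation}\label{twisted}
   F_\psi(\theta,\alpha)=-\sum_{m\geq1}\psi(m\alpha)\,
   \frac{\sin2\pi m\theta}{\pi m}.
\end{equation}

\begin{lemma}\label{weak}
If $\psi\geq0$ and $\EE\psi=1$, then $\Pr(|F_\psi|>\tau)\leq2/\tau$ for all
$\tau>0$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the event that $\psi(m\alpha)\leq m\tau$ for all $m\geq1$.
Since $m\alpha$ is uniformly distributed, the complement of $\Omega$ has
probability at most $\sum_m\Pr(\psi>m\tau)\leq1/\tau$. By (\ref{twisted}), and
because $\sum_{m\geq y}m^{-2}\leq2/y$ for $y>0$, we have
\[
   \EE\big(F_\psi^2\,1_\Omega\big)\leq\frac1{2\pi^2}\sum_{m\geq1}
   \frac{\EE(\psi^2\,1_{\psi\leq m\tau})}{m^2}\leq\frac\tau{\pi^2}.
\]
Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
The set of weak limits is closed, so we may assume that the measure has
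compact support. It is then the law of its quantile function, which is a
bounded function on $(0,1)$ and is odd almost everywhere when viewed on $\TT$.
Following Davenport \cite{Davenport}, we invert (\ref{fourier}) using the
M\"obius function $\mu$. As $k\to\infty$,
\[
   \sum_{n\mid k!}\frac{\mu(n)}n\saw{n\theta}
   =-\sum_{\gcd(m,k!)=1}\frac{\sin2\pi m\theta}{\pi m}
   \longrightarrow-\frac{\sin2\pi\theta}\pi\qquad\text{in }L^2(\TT).
\]
Replacing $\theta$ by its multiples, we see that the $\saw{n\theta}$ span a
dense subspace of the odd functions in $L^2(\TT)$. It is therefore enough to
treat the law of a fixed finite sum $\varphi(\theta)=\sum_{n\geq1}a_n\saw{n\theta}$
with real coefficients.

Let $\eta>0$, and take $\sigma$ as in Lemma~\ref{sign}. Let $\rho$ be the
partial sum of the Fourier series of $\sigma$ over a cube centered at $0$,
large enough that $\|\rho-\sigma\|\leq\eta$. By (\ref{fourier}) and
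(\ref{twisted}),
\begin{equation}\label{close}
   \big\|F_\rho(\theta,\alpha)-\sigma(\alpha)\saw{\theta}\big\|^2
   \leq\sum_{m\geq1}\frac{(\eta+\|\sigma_m-\sigma\|)^2}{2\pi^2m^2}\leq\eta^2 .
\end{equation}
Let $K$ be a Fej\'er kernel on $\TT^r$ of such high order that
$\widehat K\geq1/2$ on this cube. Recall that $K\geq0$, $\widehat K\geq0$ and
$\EE K=1$. Consider
\[
   \Psi(\theta,\alpha)=\sum_n\big(a_nF_\rho(n\theta,\alpha)
   +2\eta|a_n|F_K(n\theta,\alpha)\big)
   =\sum_{n,x}c_{n,x}\saw{n\theta+x\cdot\alpha}.
\]
The coefficients $c_{n,x}=a_n\widehat\rho(x)+2\eta|a_n|\widehat K(x)$ are
nonnegative, because $|\widehat\rho|\leq\eta$. By (\ref{close}) and
Lemma~\ref{weak}, the difference
$\Psi(\theta,\alpha)-\sigma(\alpha)\varphi(\theta)$ tends to $0$ in probability
as $\eta\to0$. The law of $\varphi$ is symmetric, so
$\sigma(\alpha)\varphi(\theta)$ has the same law as $\varphi$. Hence the law of
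$\Psi$ tends to that of $\varphi$.

It remains to pass from $\TT^{r+1}$ to a circle, with $\Psi$ fixed. For a large
integer $b$, put
$F(\theta)=\Psi(b^r\theta,(\theta,b\theta,\ldots,b^{r-1}\theta))$. All the
frequencies $nb^r+\sum x_ib^{i-1}$ that occur are positive, so $F$ has the
required form. Any nontrivial character of $\TT^{r+1}$ is nontrivial on this
circle for large $b$, so the circles become equidistributed as $b\to\infty$.
Since $\Psi$ is continuous outside a set of measure zero, the law of $F$ tends
to that of $\Psi$.
\end{proof}

We now realize these sums by simplices in which a fixed set of weights is
repeated many times. Repetition of the weight $1$ alone is the reflexive
stabilization of \cite{BDHLS}.

\begin{lemma}\label{realize}
Let $F(\theta)=\sum_{n=1}^kc_n\saw{n\theta}$, with all $c_n\geq0$ and $c_1>0$,
and put $c=\sum c_n$. For large $e$ there are weighted projective simplices
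$Q_e$ of dimension $e$ such that $(c/e)X_{Q_e}$ converges in law to $F$.
\end{lemma}

\begin{proof}
We may assume that $k\geq2$. Choose integers $m_n=c_ne/c+O(1)$, all
nonnegative, with $\sum m_n=e+1$. Moving one unit from $m_1$ to $m_2$ increases
$L=\sum nm_n$ by one, so after fewer than $k!$ such moves $L$ is divisible by
$k!$. Let $Q_e$ have the denominator $L/n$ with multiplicity $m_n$, for each
$n$. The reciprocals sum to $1$, and the least common multiple is $L$ because
$m_1>0$. By (\ref{walk}), uniformly in $j$,
\[
   w(j)-\frac e2=\frac12+\sum_nm_n\saw{nj/L}=\frac ec\,F(j/L)+O(1).
\]
The lemma follows, since $L\to\infty$ and $F$ has finitely many
discontinuities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $U$ be uniform on $[-\frac12,\frac12]$ and independent of all other
variables, so that $H_{P,s}$ is the density of $(X_P+U)/s$. We use the
following observation twice. If $Y_n\to Y$ in law and $\eta_n\to\eta>0$, then
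the density of $Y_n+\eta_nU$ converges in $L^1$ to that of $Y+\eta U$. Indeed,
its value at $x$ is $\eta_n^{-1}\Pr(|Y_n-x|\leq\eta_n/2)$. This converges to the
corresponding value for $Y$ for all but countably many $x$, and Scheff\'e's
lemma applies.

Let $\varepsilon>0$, and let $Y$ have density $f$. Choose $\eta>0$ so that the
density of $Y+\eta U$ is within $\varepsilon$ of $f$ in $L^1$. By
Proposition~\ref{positive} and the observation, there is a finite sum
$F=\sum c_n\saw{n\theta}$ with $c_n\geq0$ such that the density
$f_\varepsilon$ of $F+\eta U$ is within $2\varepsilon$ of $f$. A small
perturbation allows us to take $c_1>0$. Let $c$ and $Q_e$ be as in
Lemma~\ref{realize}.

For (a), put $d_1=\lfloor cs_d\rfloor$, $d_2=\lfloor\eta s_d\rfloor$ and
$d_3=d-d_1-d_2$. All three tend to infinity. By Lemmas~\ref{product} and
\ref{padding}, there is a reflexive simplex $P_d$ of dimension $d$ with
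\[
   \delta_{P_d}(t)=\delta_{Q_{d_1}}(t)\,(1+t+\cdots+t^{d_2})\,
   \delta_{Z_{d_3}}(t).
\]
Then $H_{P_d,s_d}$ is the density of the sum of independent variables
\[
   \frac{X_{Q_{d_1}}+X_{Z_{d_3}}}{s_d}+\frac{d_2+1}{s_d}\,U.
\]
The first summand converges in law to $F$, by Lemmas~\ref{realize} and
\ref{padding}. Hence $H_{P_d,s_d}\to f_\varepsilon$ in $L^1$.

For (b), put $s_d=d/(c+\eta)$, $d_1=\lfloor cs_d\rfloor$ and $d_2=d-d_1$, and
omit the third factor. Now $P_d$ is weighted projective by
Lemma~\ref{product}, and again $H_{P_d,s_d}\to f_\varepsilon$. In both cases we
conclude by letting $\varepsilon$ tend to $0$ sufficiently slowly as
$d\to\infty$.
\end{proof}

\begin{example}\label{minorant}
Let $f$ be the uniform density on a symmetric union of $k$ unit intervals,
separated by gaps of length $2$, and take $P_d$ and $s_d$ as in
Theorem~\ref{thm2}(b). The unit intervals correspond to $k$ blocks of indices.
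Each block carries a fraction $1/k+o(1)$ of the volume, and all other indices
together carry a fraction $o(1)$.

Let $(v_i)$ be a unimodal sequence with $0\leq v_i\leq\delta_i$, and fix an
index at which it is maximal. With at most two exceptions, each block is
separated from that index by an entire adjacent gap, and different blocks give
different gaps. The sum of the $v_i$ over such a block is at most their sum
over the gap. Therefore
\[
   \sum_iv_i\leq\Big(\frac2k+o(1)\Big)\,\delta_{P_d}(1).
\]
Since $k$ is arbitrary, for every $\varepsilon>0$ and all large $d$ there is a
Gorenstein weighted projective space of dimension $d$ such that every unimodal
sequence bounded by its even stringy Betti numbers accounts for less than
$\varepsilon$ times their sum.
\end{example}

\begin{thebibliography}{BHMMV}

\bibitem[APP]{APP}
K.~Adiprasito, S.~Papadakis and V.~Petrotou, \emph{Lattice polytopes and
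semigroup algebras: Generic Lefschetz properties and Parseval--Rayleigh
identities}, arXiv:2509.14152.

\bibitem[APPS]{APPS}
K.~Adiprasito, S.~Papadakis, V.~Petrotou and J.~Steinmeyer, \emph{Beyond
positivity in Ehrhart theory}, arXiv:2210.10734.

\bibitem[BD]{BD}
V.~Batyrev and D.~Dais, \emph{Strong McKay correspondence, string-theoretic
Hodge numbers and mirror symmetry}, Topology \textbf{35} (1996), 901--929.

\bibitem[BH]{BH}
V.~Batyrev and J.~Hofscheier, \emph{Lattice polytopes, finite abelian
subgroups in $\mathrm{SL}(n,\mathbb{C})$ and coding theory}, arXiv:1309.5312.

\bibitem[BrD]{BrD}
B.~Braun and R.~Davis, \emph{Ehrhart series, unimodality, and integrally
closed reflexive polytopes}, Ann. Comb. \textbf{20} (2016), 705--717.

\bibitem[BDHLS]{BDHLS}
B.~Braun, R.~Davis, D.~Hanely, M.~Lane and L.~Solus, \emph{The integer
decomposition property and weighted projective space simplices},
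arXiv:2103.17156.

\bibitem[BDS]{BDS}
B.~Braun, R.~Davis and L.~Solus, \emph{Detecting the integer decomposition
property and Ehrhart unimodality in reflexive simplices}, Adv. in Appl. Math.
\textbf{100} (2018), 122--142.

\bibitem[BHMMV]{BHMMV}
B.~Braun, M.~Hlavacek, C.~Meza, S.~Morales and A.~Vindas-Mel\'endez,
\emph{Ehrhart $h^*$-distributions}, arXiv:2607.15886.

\bibitem[Co]{Conrads}
H.~Conrads, \emph{Weighted projective spaces and reflexive simplices},
Manuscripta Math. \textbf{107} (2002), 215--227.

\bibitem[Da]{Davenport}
H.~Davenport, \emph{On some infinite series involving arithmetical functions},
Quart. J. Math. Oxford \textbf{8} (1937), 8--13.

\bibitem[Fe]{Ferroni}
L.~Ferroni, \emph{Unimodality shenanigans in Ehrhart theory},
arXiv:2609.10513.

\bibitem[He]{Heilbronn}
H.~Heilbronn, \emph{On an inequality in the elementary theory of numbers},
Proc. Cambridge Philos. Soc. \textbf{33} (1937), 207--209.

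\bibitem[Hi]{Hibi}
T.~Hibi, \emph{Algebraic combinatorics on convex polytopes}, Carslaw
Publications, 1992.

\bibitem[MP]{MP}
M.~Musta\c{t}\v{a} and S.~Payne, \emph{Ehrhart polynomials and stringy Betti
numbers}, Math. Ann. \textbf{333} (2005), 787--795.

\bibitem[Pa]{Payne}
S.~Payne, \emph{Ehrhart series and lattice triangulations}, Discrete Comput.
Geom. \textbf{40} (2008), 365--376.

\bibitem[Ro]{Rohrbach}
H.~Rohrbach, \emph{Beweis einer zahlentheoretischen Ungleichung}, J. Reine
Angew. Math. \textbf{177} (1937), 193--196.

\bibitem[St]{Stapledon}
A.~Stapledon, \emph{Additive number theory and inequalities in Ehrhart
theory}, arXiv:0904.3035.

\bibitem[Vi]{Vinogradov}
I.~M.~Vinogradov, \emph{Representation of an odd number as a sum of three
primes}, Dokl. Akad. Nauk SSSR \textbf{15} (1937), 291--294.

\end{thebibliography}

\end{document}
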